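\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\textsc{Gerrymandering}}
\newcommand{\gt}{\textsc{Grid Tiling}}
\newcommand{\vs}{\textsc{Vector Sum}}
\title{Manipulating Districts to Win Elections:\\ The Price of Candidates and Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In geographic gerrymandering, one opens $k$ out of $m$ possible ballot boxes in the plane, each of $n$ voters goes to the nearest open box, and a given party should win at least $\ell$ of the resulting districts. Eiben, Fomin, Panolan, and Simonov [AAAI 2020] solved the problem in time $(m+n)^{O(\sqrt k)}$ for a constant number of candidates.

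We allow any number $c$ of candidates and track all four parameters. For plurality we give an algorithm with running time $2^{O(\Phi)}$ times a polynomial, where
\[
\Phi=\sqrt k\log m+\min\bigl\{k\log s,\ \sqrt{kc\log n\log s}\bigr\},\qquad s=\min\{m,n\}.
\]
We also show that the problem encodes 3-SAT with $\Omega(\Phi)$ clauses whenever $m,n\ge k^{1+\varepsilon}$. If $K$-SUM needs exponent $\Omega(K)$, then the optimal exponent of $m+n$ is $\Theta(\min\{k,\sqrt{ck}\})$. Under the same hypothesis, already for two candidates, an algorithm that is polynomial in $n$ needs time $m^{\Omega(k)}$. The last statement is in fact equivalent to the hypothesis.
\end{abstract}

\section{Introduction}

A party that draws the borders of electoral districts can often win more seats than its votes warrant. A natural safeguard is to let geography draw the borders: the authority only places the ballot boxes, and everybody votes at the nearest one. Lewenberg, Lev, and Rosenschein~\cite{LLR} observed that this still leaves room for manipulation. They defined the corresponding problem, \gm, and proved it NP-complete.

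With $k$ districts, $m$ possible boxes, and $n$ voters, exhaustive search takes time $m^kn^{O(1)}$. Eiben, Fomin, Panolan, and Simonov~\cite{EFPS} improved this to $(m+n)^{O(\sqrt k)}$ when the number $c$ of candidates is constant. They also excluded time $f(k,n)\,m^{o(\sqrt k)}$ under the Exponential Time Hypothesis (ETH). Their speed-up has two costs. First, the hidden constant depends on $c$: their proof gives exponent $O(c!\sqrt k)$, or $O(c\sqrt k)$ for plurality if only first choices are recorded. Second, the number of voters has moved into the base of the exponential. Their lower bound explains neither cost.

\begin{question}
How does the optimal running time for \gm{} depend on the numbers of candidates and voters?
\end{question}

We measure hardness against standard problems of fine-grained complexity. In $K$-SUM we are given $K$ lists of at most $M$ integers of absolute value less than $M^K$, and we ask for one integer from each list such that the sum is zero. Let $\sigma(K)\ge1$ be the infimum of all $a$ for which $K$-SUM has a bounded-error $O(M^a)$-time algorithm. The \emph{SUM hypothesis} says that $\sigma(K)=\Omega(K)$. ETH says that 3-SAT with $N$ clauses needs time $2^{\Omega(N)}$~\cite{IPZ}, and its randomized form implies the SUM hypothesis~\cite{PW}.

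A preprint announcing a subexponential algorithm for 3-SAT~\cite{Cla} is cited in~\cite{Tra}. We have not seen it, and we do not know whether it bears on the SUM hypothesis. If it is correct, conclusions drawn from ETH, here and in~\cite{EFPS}, become vacuous. Our three theorems are therefore stated without any hypothesis.

\paragraph{Contribution}
For $s=\min\{m,n\}$, put
\[
\Phi(k,m,n,D)=\sqrt k\log m+\min\bigl\{k\log s,\ \sqrt{kD\log n\log s}\bigr\}.
\]
Our first theorem gives three reductions. The problems \gt{} and \vs, a vector form of $K$-SUM, are defined in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
There are constants $\delta,\gamma>0$ such that each of the following can be turned into an equivalent instance of plurality \gm, in time polynomial in the stated bound on $m+n$.
\begin{enumerate}
\item[(a)] An instance of \gt{} with parameters $K,M$. The result has two candidates, $k=K^2$, $m\le kM^2$, and $n=O(k)$.
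\item[(b)] An instance of \vs{} with parameters $K,M$, given any positive integers $g,D,r$ with $gDr\ge K$. The result has $D+1$ candidates, $k=O(g^2Dr)$, $m\le kM^5$, and $n\le kM^{O(r)}$.
\item[(c)] A 3-CNF formula with at most $\delta\,\Phi(k,m/k,n/k,c)$ clauses, given any integers $k\ge1$, $c\ge2$, and $m,n\ge\gamma k$. The result has at most $k$ districts, $m$ boxes, $n$ voters, and $c$ candidates.
\end{enumerate}
\end{theorem}

Part (a) sharpens the reduction of~\cite{EFPS}, which uses $2^{\Theta(k)}$ voters. Part (b) is the new source of hardness, and part (c) combines the two.

Our algorithm matches these reductions. Informally, a voting rule has \emph{dimension} $D$ if the outcome in a district is determined by $D$ counters. Plurality has dimension $c$.

\begin{theorem}\label{thm:alg}
For any number of candidates and any voting rule of dimension $D$, an instance $I$ of \gm{} can be solved in time $2^{O(\Phi(k,m,n,D))}\,|I|^{O(1)}$. The hidden constants in $O(\Phi)$ are absolute.
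\end{theorem}

For $m,n\ge\gamma k$, the values $\Phi(k,m/k,n/k,c)$ and $\Phi(k,m,n,c)$ differ by a factor of at most $1+\log k$. If also $m,n\ge k^{1+\varepsilon}$, they differ by a factor depending only on $\varepsilon$. In this range, Theorem~\ref{thm:alg} is optimal for plurality under ETH, up to the constant in the exponent.

For fixed $k$ and $c$ the SUM hypothesis suffices. Let the \emph{exponent} of a rule be the infimum of all $a$ such that instances with at most $k$ districts and $c$ candidates can be solved in time $O((m+n)^a)$. In statements about fixed $k$ and $c$, leading factors may depend on $k$ and $c$, randomization is allowed, and factors polynomial in the bit length of the coordinates are omitted.

\begin{corollary}\label{cor:c}
Under the SUM hypothesis, the exponent is
\begin{itemize}
\item $\Theta(\min\{k,\sqrt{ck}\})$ for plurality, Borda, and every other positional scoring rule whose integer scores are not all equal;
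\item $\Theta(\min\{k,c\sqrt k\})$ for the Copeland rule;
\item $\Theta(\min\{k,\sqrt{c!\,k}\})$ for the hardest anonymous, polynomial-time rule.
\end{itemize}
The upper bounds are unconditional.
\end{corollary}

\begin{corollary}\label{cor:n}
Consider plurality with two candidates. For every $a\in[\sqrt k,k]$, \gm{} can be solved in time $m^{O(a)}n^{O(k/a)}$. Under the SUM hypothesis there is $\delta>0$ such that instances with at most $k$ districts cannot be solved in time $O(m^an^b)$ whenever $1\le b\le a$ and $ab\le\delta k$. Under the same hypothesis, with voter weights written in binary, the problem needs time $|I|^{\Omega(k)}$.
\end{corollary}

So exhaustive search is essentially optimal among algorithms that are polynomial in $n$. This conclusion cannot be drawn from any weaker hypothesis.

\begin{theorem}\label{thm:equiv}
The following are equivalent for plurality \gm{} with at most $k$ districts.
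\begin{enumerate}
\item[(i)] The SUM hypothesis fails.
\item[(ii)] For every fixed $k$, instances with two candidates can be solved in time $O(m^{a(k)}n^b)$, where $a(k)=o(k)$ and $b$ does not depend on $k$.
\item[(iii)] For every fixed $k$, instances with at most $k$ candidates can be solved in time $O((m+n)^{a(k)})$, where $a(k)=o(k)$.
\end{enumerate}
\end{theorem}

\paragraph{Related work}
The closest work is~\cite{EFPS}. We take from it the mirrored grids in Theorem~\ref{thm:hard}(a) and the idea of remembering vote counts along a separator of the Voronoi diagram. Such separators were developed for exact algorithms by Marx and Pilipczuk~\cite{MP}. Banerjee, Chitnis, and Lahiri~\cite{BCL} added bounds on district sizes and margins of victory, and obtained bounds that again have $\sqrt k$ in the exponent. Fitzsimmons and Lev~\cite{FL} studied a different problem of placing polling stations. Gerrymandering on graphs is treated in~\cite{DDNRV,FLS,GJPRS}. Translating between numbers and vectors of digits is a standard device in work on $K$-SUM~\cite{ALW,PW}.

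\section{Preliminaries}

We write $[i]=\{1,\dots,i\}$ and $e_j$ for the $j$th unit vector. Logarithms are binary, and vectors are compared coordinatewise. We often use the following fact about \emph{packing} digits: if $x_0,\dots,x_{t-1}$ are integers of absolute value less than $\beta$ and $\sum x_i\beta^i=0$, then all $x_i$ are zero.

If the SUM hypothesis fails, then $\sigma(K)=o(K)$. Indeed, for $K'\ge K$, merging groups of $\lceil K'/K\rceil$ lists into their sumsets gives $\sigma(K')/K'=O(\sigma(K)/K)$.

\subsection{Voting and \gm}

\begin{definition}[\gm~\cite{LLR}]
We are given $c$ candidates, one of whom is called $p$; a multiset $V$ of $n$ voters, each with a rational location in the plane and a ranking of the candidates; a set $B$ of $m$ rational points, called boxes; and integers $\ell\le k\le m$. When a set $S\subseteq B$ is opened, the \emph{district} of $b\in S$ consists of the voters whose nearest open box is $b$. We must decide whether some $k$ boxes can be opened so that $p$ wins at least $\ell$ districts.
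\end{definition}

As in~\cite{EFPS}, voters may share a location and no voter is equidistant from two boxes. The candidates other than $p$ are \emph{rivals}. In the hardness results, $p$ wins a district only if it is the sole winner there.

A rule has \emph{dimension} $D$ if each ranking determines a vector in $\{0,1\}^D$, and whether $p$ wins a district is a polynomial-time function of the sum of these vectors over the district. This sum is the \emph{tally}. The Copeland rule, which ranks candidates by pairwise wins minus pairwise losses, has dimension at most $c^2$. Every anonymous polynomial-time rule has dimension at most $c!$. The proof of Theorem~\ref{thm:alg} also applies to nonnegative integer vectors, if $n$ in $\Phi$ is replaced by a common bound on the number of voters and the entries of all tallies. Thus scoring rules and weighted voters are covered too.

\subsection{Voronoi diagrams}

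Fix a square $\Omega$ containing all voters and boxes in its interior. For $S\subseteq B$ with $|S|=k$, the \emph{cell} of $b\in S$ is the set of points of $\Omega$ for which $b$ is a nearest point of $S$. It is a convex polygon with $b$ in its interior. Each of its edges either lies on the boundary of $\Omega$, or is also an edge of exactly one other cell. In the latter case the two boxes are mirror images in that edge.

Let $d_b$ be the number of edges of the cell of $b$. By planarity at most $3k$ edges are shared, and by convexity each cell has at most four edges on the boundary of $\Omega$. Hence
\begin{equation}\label{eq:deg}
\sum_{b\in S}d_b\le10k.
\end{equation}

\section{Hardness}\label{sec:hard}

We start from two problems. A list of vectors \emph{uses} a coordinate if one of its vectors is nonzero there.

\begin{definition}[\gt~\cite{Marx}]
Given nonempty sets $S_{x,y}\subseteq[M]^2$ for $x,y\in[K]$, choose a pair from each set so that the pairs at $(x,y)$ and $(x+1,y)$ always share their first entry, and the pairs at $(x,y)$ and $(x,y+1)$ always share their second entry.
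\end{definition}

\begin{definition}[\vs]
We are given $K$ nonempty lists, each of at most $M$ vectors from $\{-M,\dots,M\}^K$, where $M\ge2$. Each coordinate is used by at most $M$ lists. Choose one vector from each list so that the sum is zero.
\end{definition}

The following reductions are standard. We include them for the sake of the parameters.

\begin{lemma}\label{lem:source}
A 3-CNF formula with at most $K\mu$ clauses reduces, in time polynomial in $K2^\mu$, to \gt{} and to \vs, each with parameters $K$ and $8^\mu$. For fixed $K$, an instance of $K$-SUM reduces to $O(1)$ instances of \vs{} with parameters $K$ and $M^3$.
\end{lemma}

\begin{proof}
Split the clauses into $K$ groups of size at most $\mu$.

For \gt, also split the variables into $K$ groups of size at most $3\mu$. In $S_{x,y}$, the first entry chooses a literal in each clause of group $y$, and the second is an assignment to variable group $x$. We keep the pairs for which the assignment falsifies no chosen literal. If some set is empty, the formula is unsatisfiable.

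For \vs, give every occurrence of a variable its own bit. Chain the occurrences of each variable by equations $o-o'=0$. Split these equations into $K$ groups of size at most $3\mu$, and pack each group into one coordinate in base $2$. The list of a clause group has one vector for each setting of its bits that satisfies its clauses, namely the contribution of these bits to the packed equations. A list has at most $7^\mu$ vectors, entries are below $8^\mu$ in absolute value, and a coordinate is used by at most $6\mu$ lists.

For $K$-SUM, assume $M\ge K$. Write each number with $K$ digits in base $M$, all having the sign of the number. The chosen numbers sum to zero if and only if the digit sums equal $M\gamma_i-\gamma_{i-1}$ for $i\in[K]$, with integer carries $|\gamma_i|\le K$ and $\gamma_0=\gamma_K=0$. Try all carries, and subtract the resulting target from the first list.
\end{proof}

\paragraph{Overview of the Proof.}
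In the reduction of~\cite{EFPS}, every district has four relevant neighbors. We use districts with many neighbors. The large districts, called \emph{hubs}, form a grid. Between two adjacent hubs lies a stack of $\Theta(d)$ thin districts. Sliding the box of a thin district moves votes from one hub to the other, so the thin district acts as an arc carrying a flow. Winning all hubs will mean that the flow is conserved.

A hub can compare $\Theta(c\log n)$ bits, while the position of a box carries about $\log m$ bits. For $n\ge m$ it therefore pays to take $d\approx c\log n/\log m$, as long as this is at most $k$. With $k$ boxes we can then afford a grid of side $g\approx\sqrt{k/d}$, and about $gd\log m=\sqrt{kc\log n\log m}$ bits cross this grid.

We first show how to force one open box in each of $k$ prescribed clusters. We then construct the flow problem, and finally embed it in the plane.

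\medskip
A \emph{quota instance} consists of positive integers $\rho,H,D$ and the following data:
\begin{itemize}
\item centers $z_1,\dots,z_k\in\Z^2$ at pairwise distance at least $20\rho$;
\item nonempty \emph{clusters} $B_i\subseteq\Z^2\cap(z_i+[-\rho,\rho]^2)$ of boxes;
\item a multiset $U$ of voters at integer points, each voting for one of $D$ rivals;
\item \emph{quotas} $q_i\in\{-H,\dots,H\}^D$ for $i\in[k]$.
\end{itemize}
A \emph{selection} opens one box in each cluster. We require that, in every selection, each voter has a unique nearest open box and no box receives more than $H$ votes for any one rival. A selection is \emph{feasible} if the box opened in $B_i$ receives at most $q_i(j)$ votes for rival $j$, for all $i$ and $j$.

\begin{lemma}\label{lem:quota}
Suppose a quota instance has $t$ quota entries smaller than $H$. By adding $O(H(k+t))$ voters and translating all voters slightly, we obtain an instance of plurality \gm{} with $D+1$ candidates and $\ell=k$ whose solutions are exactly the feasible selections.
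\end{lemma}

\begin{proof}
Let $A=H+1$, $v_0=(-2\rho,-2\rho)$, $v_1=(5\rho,-2\rho)$, and $v_2=(-2\rho,5\rho)$. For each $i$, add:
\begin{itemize}
\item at $z_i+v_0$, a group of $5A+q_i(1)+1$ voters for $p$;
\item at $z_i+v_0$, for each $j\ge2$ with $q_i(j)<H$, a group of $5A+q_i(1)-q_i(j)$ voters for rival $j$;
\item at $z_i+v_1$, a group of $3A$ voters for rival $1$, and at $z_i+v_2$, a group of $2A$ voters for rival $1$.
\end{itemize}
Let $Z$ bound the absolute values of all coordinates. Translate every voter by $(\eta,\eta^2)$ with $\eta=1/(10Z)$, and absorb this shift into $v_0,v_1,v_2$. The difference between the squared distances from a voter to two boxes was an integer, and it changes by a nonzero amount smaller than $1$. So all ties disappear and all strict comparisons survive. The triangle with vertices $z_i+v_0,z_i+v_1,z_i+v_2$ contains $B_i$.

In a selection, these three vertices go to the box opened in $B_i$: they are within $8\rho$ of it and more than $12\rho$ from all other clusters. By the choice of the numbers above, $p$ wins this box exactly when its quotas are respected. For $j\ge2$ with $q_i(j)=H$, note that $p$ has more than $4A>H$ votes.

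It remains to show that any set $S$ of $k$ boxes, all won by $p$, is a selection. Every box of $S$ needs a voter for $p$, so it receives exactly one of the $k$ points $z_i+v_0$. It therefore has at most $6A$ votes for $p$. It cannot receive two points $z_i+v_1$, so every box receives exactly one. Since $3A+2\cdot2A>6A$, it likewise receives exactly one point $z_i+v_2$.

Thus, for $y\in\{0,1,2\}$, sending $i$ to the box nearest to $z_i+v_y$ is a bijection $\pi_y\colon[k]\to S$. It is the unique bijection $\pi$ minimizing $\sum_i|z_i+v_y-\pi(i)|^2$. As is familiar from least-squares assignment~\cite{AHA}, translations do not affect the minimizer: the sum equals
\[
\sum_i|z_i-\pi(i)|^2+k|v_y|^2+2\Bigl\langle v_y,\ \sum_iz_i-\sum_{b\in S}b\Bigr\rangle,
\]
and only the first term depends on $\pi$. Hence $\pi_0=\pi_1=\pi_2$. By convexity, the cell of $\pi_0(i)$ contains the whole triangle, and so all of $B_i$. A cell contains only one open box, so $|S\cap B_i|\le1$ for every $i$. Since $|S|=k$, the set $S$ is a selection.
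\end{proof}

A \emph{grid network} has the points of $[2g]^2$ as its \emph{hubs}. Two hubs at distance one are joined by a \emph{link} directed rightward or upward. Each link consists of parallel \emph{arcs}, and each arc has a nonempty list of integer vectors. A \emph{flow} chooses a vector for each arc. It is \emph{conserved} if at every hub the incoming vectors and the outgoing vectors have the same sum.

\begin{lemma}\label{lem:flow}
Let $d=Dr$ and $gd\ge K$. From an instance of \vs{} we can construct a grid network with $2d$ arcs per link that has a conserved flow if and only if the instance has a solution. Moreover:
\begin{enumerate}
\item each list is a chain $f_0\le f_1\le\dots\le f_q$ in $\Z^D$ with $q<M^5$;
\item for each hub and $j\in[D]$, the sum of $\max_t|f_t(j)|$ over the incident arcs is at most some $H_0=M^{O(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pad the instance so that $K=gd$. Name the lists $A_{j,a}$ for $j\in[g]$ and $a\in[d]$. Split each vector $x$ into blocks $x^{(1)},\dots,x^{(g)}\in\Z^d$. Put $\beta=M^5$.

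\smallskip\noindent\textbf{A network in dimension $2d$.}
Give each link $d$ arcs, numbered by $a\in[d]$. Their vectors have an \emph{index part} and a \emph{data part}, both in $\Z^d$. Let $C_j$ be the boundary of the rectangle $[2j-1,2j]\times[1,2g]$, oriented clockwise. Every hub lies on exactly one of these cycles.

Arc $a$ of a link on $C_j$ chooses a vector $x\in A_{j,a}$, say the $t$th one. Its index part is $te_a$ if the link is directed along $C_j$, and $-te_a$ otherwise. All other arcs have index part zero.

Call the link from $(2j-1,2i-1)$ to $(2j-1,2i)$ a \emph{rung}. An arc of this rung that chooses $x$ has data part $x^{(i)}$. The other vertical links have data part zero. Arc $a$ of a horizontal link may take any data part $ze_a$ with $|z|\le M^2$, independently of its index part.

The index part is conserved exactly when, for all $j$ and $a$, the arcs numbered $a$ on $C_j$ choose the same vector $x_{j,a}$. In that case the net data leaving row $2i-1$ is $\sum_{j,a}x_{j,a}^{(i)}$, so conservation forces $\sum_{j,a}x_{j,a}=0$. Conversely, if this sum is zero, the horizontal links of rows $2i-1$ and $2i$ can carry the appropriate signed partial sums. Their entries are at most $M^2$ in absolute value, because each coordinate is used by at most $M$ lists.

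Every list has at most $M(2M^2+1)<\beta$ vectors. A hub meets at most one rung. So each coordinate is used by at most $M+2$ arcs at a hub, and the imbalance in it is at most $3M^2<\beta$ in absolute value.

\smallskip\noindent\textbf{Reducing the dimension.}
Pack the $2d$ coordinates into $D$ coordinates, each with $2r$ digits in base $\beta$. This does not change which flows are conserved. Entries now have absolute value less than $W=\beta^{2r}$, and each coordinate is used by at most $2r(M+2)$ arcs at a hub.

\smallskip\noindent\textbf{Making the lists chains.}
The links of a grid can be properly colored with four colors. Hence we can label the arcs by pairs $(j,i)$, with $j\in[D]$ and $0\le i<4r$, so that arcs at a common hub have different labels. Let $Q=\beta^{4r}$. For an arc with label $(j,i)$ and list $f_0,\dots,f_q$, let $\chi\in\{0,1\}^D$ mark the coordinates it uses, and put $u=\beta^ie_j+2QW\chi$. Replace the arc by two parallel arcs with lists
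\[
\{Qf_t+tu: 0\le t\le q\}\qquad\text{and}\qquad\{-t'u:0\le t'\le q\}.
\]
Both lists are chains, since $u\ge0$ and $Q(f_{t+1}-f_t)+u\ge0$.

Together the two arcs carry $Qf_t+(t-t')u$. Modulo $Q$, conservation at a hub in coordinate $j$ reads $\sum\pm(t-t')\beta^i\equiv0$, with distinct exponents $i<4r$ and $|t-t'|<\beta$. This forces $t=t'$ for every pair of arcs. What remains is the previous conservation condition multiplied by $Q$. Finally, all entries are $M^{O(r)}$, and each coordinate is used by $O(rM)$ arcs at a hub. This gives the second property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
We turn the network of Lemma~\ref{lem:flow} into a quota instance. Put
\[
\rho=4M^5,\qquad h=100d\rho,\qquad L=20dh,\qquad H=2H_0.
\]

\noindent\textbf{Ballot boxes.}
Hub $(x,y)$ becomes a cluster with a single box at its center $(2Lx,2Ly)$. We describe each link in local coordinates in which its tail is $(-L,0)$ and its head is $(L,0)$. For a vertical link the two axes are exchanged. The $i$th arc, with list $f_0\le\dots\le f_q$, becomes a cluster with center $(0,ih)$ and boxes $(4t,ih)$ for $0\le t\le q$. Note that $ih\le L/10$ and $\rho\le L/2000$. All centers are at least $h\ge20\rho$ apart. Selections correspond to flows.

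\smallskip\noindent\textbf{Voters.}
Fix an arc and let $y=ih$. The point $(x,y)$ is closer to $(\tau,y)$ than to both ends of the link exactly when $\theta^-(\tau)<x<\theta^+(\tau)$, where
\[
\theta^-(\tau)=\frac{\tau-L}{2}-\frac{y^2}{2(L+\tau)},\qquad
\theta^+(\tau)=\frac{\tau+L}{2}+\frac{y^2}{2(L-\tau)}.
\]
On $[0,\rho]$ both functions increase with slope at least $1/2$, and their absolute values lie between $0.49L$ and $0.51L$. For each $t\in[q]$ and each sign, choose an integer $x$ with $\theta^\pm(4t-4)<x<\theta^\pm(4t)$. At $(x,y)$ place $f_t(j)-f_{t-1}(j)$ voters for each rival $j$.

\begin{claim}\label{clm:arc}
In a selection that opens box $t$ of this arc, the voters of the arc are distributed as follows. The tail receives tally $f_t-f_0$, the head receives $f_q-f_t$, and the box of the arc receives $f_q-f_0$.
\end{claim}

\begin{proof}
A voter $(x,y)$ of the arc is within $0.52L$ of the arc's open box $(\tau,y)$. It is more than $L$ from every hub except the nearer end of the link. It is at least $0.9L$ from the midpoint of any other link, hence at least $0.79L$ from the boxes of that link. For a box $(\tau',y')$ of another arc of the same link,
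\[
(x-\tau')^2+(y-y')^2\ \ge\ (x-\tau)^2-2L\rho+h^2\ >\ (x-\tau)^2,
\]
because $h^2=5L\rho$. So the voter goes to the box of its arc or to the nearer end of the link, as determined by $\theta^\pm(4t)$. The tail receives the left groups $1,\dots,t$, the head receives the right groups $t+1,\dots,q$, and the box of the arc receives the rest. The sums telescope.
\end{proof}

\noindent\textbf{Correctness.}
By the claim, no box receives more than $H$ votes for one rival. Give the clusters of arcs the quota $(H,\dots,H)$. Give a hub the quota $\sum_{\rm in}f_q-\sum_{\rm out}f_0$, where the sums range over its incoming and outgoing arcs. By the claim, the tally of a hub equals its quota plus its outflow minus its inflow. So a selection is feasible exactly when outflow is at most inflow at every hub. The total outflow equals the total inflow, so this holds exactly when the flow is conserved.

There are $k=\Theta(g^2d)$ clusters, each with at most $M^5$ boxes. We placed $O(g^2DH)$ voters, and at most $4g^2D$ quota entries are smaller than $H$. Lemma~\ref{lem:quota} gives $n=O(kH)\le kM^{O(r)}$.
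\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $\rho=4M$, $L=10\rho^2$, $H=16$, and $D=1$. Position $(x,y)$ becomes a cluster with center $z=(2Lx,2Ly)$. It has the box $z+4((-1)^xa,(-1)^yb)$ for each $(a,b)\in S_{x,y}$. Around the midpoint of two horizontally adjacent centers, place one rival voter at each of the offsets $(\pm1,0)$. For vertically adjacent centers, place three rival voters at each of the offsets $(0,\pm1)$. The quota of a cluster is the number of voters placed on its side of the adjacent midpoints.

Consider a horizontal pair with the midpoint as origin, and open boxes $(-L+\xi,\zeta)$ and $(L+\xi',\zeta')$. Then $\xi+\xi'=\pm4(a-a')$, where $a,a'$ are the first entries of the chosen pairs. All other open boxes are farther from the voter $(\epsilon,0)$, where $\epsilon=\pm1$. The difference between its squared distances to these two boxes is
\[
(2L+\xi'-\xi)(2\epsilon-\xi-\xi')+\zeta^2-\zeta'^2,
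\]
which has the sign of the nonzero number $2\epsilon-\xi-\xi'$. So if $a=a'$, each of the two voters stays on its side. Otherwise both go to the same box. Vertical pairs behave in the same way.

For each adjacent pair, let $t\in\{-1,0,1\}$ be the net number of voter groups that move rightward or upward. Use $t=0$ where a neighbor is missing. A box exceeds its quota by
\[
(t_{\rm left}-t_{\rm right})+3(t_{\rm below}-t_{\rm above}).
\]
These excesses sum to zero, so a selection is feasible exactly when all of them vanish. As the first bracket has absolute value at most $2$, both brackets must then vanish. Starting from the border of the grid, we get $t=0$ everywhere. Thus feasible selections are exactly the solutions of \gt, and Lemma~\ref{lem:quota} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Let $m'=m/k$, $n'=n/k$, and $s'=\min\{m',n'\}$. Fix an integer $C\ge5$ such that the instance in part (b) has at most $Cg^2Dr$ districts and at most $M^{Cr}$ voters per district. Choose $\gamma\ge2^{6C}$ so that the instance in part (a) has at most $\gamma$ voters per district.

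Apply Lemma~\ref{lem:source} and part (a) with $K=\lfloor\sqrt k\rfloor$ and $\mu=\lfloor(\log m')/6\rfloor$. This handles formulas with $\Omega(\sqrt k\log m')$ clauses, which is enough when $k<C$.

For $k\ge C$, put $\kappa=\lfloor k/C\rfloor$, $\mu=\lfloor(\log s')/(3C)\rfloor$, and
\[
D=\min\{c-1,\kappa\},\qquad
r=\min\Bigl\{\Bigl\lfloor\frac{\log n'}{\log s'}\Bigr\rfloor,\Bigl\lfloor\frac\kappa D\Bigr\rfloor\Bigr\},\qquad
g=\Bigl\lfloor\sqrt{\frac{\kappa}{Dr}}\Bigr\rfloor.
\]
Apply Lemma~\ref{lem:source} and part (b) with $K=gDr$. Since $g^2Dr\le\kappa$ and $(8^\mu)^C\le s'$, the instance respects all four bounds. We have $Dr=\Omega(\min\{k,c\log n'/\log s'\})$ and $K\ge\frac12\sqrt{\kappa Dr}$. So this handles formulas with
\[
K\mu=\Omega\bigl(\min\{k\log s',\sqrt{kc\log n'\log s'}\}\bigr)
\]
clauses. We use whichever of the two reductions handles more clauses.
\end{proof}

We now derive the corollaries, keeping the notation $\kappa=\lfloor k/C\rfloor$. Their upper bounds follow from Theorem~\ref{thm:alg}, using
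\[
\Phi=O(\min\{k,\sqrt{Dk}\})\log(m+n)\qquad\text{and}\qquad
\sqrt{k\log m\log n}\le a\log m+(k/a)\log n.
\]

\begin{proof}[Proof of Corollary~\ref{cor:c}]
We may assume $\kappa\ge1$. For plurality with $R$ rivals, use Lemma~\ref{lem:source} and Theorem~\ref{thm:hard}(b) with $r=1$, $D=\min\{R,\kappa\}$, $g=\lfloor\sqrt{\kappa/D}\rfloor$, and $K=gD$. Unused rivals receive no votes. The instances have size $M^{O(1)}$, so the exponent is $\Omega(\sigma(K))=\Omega(\min\{k,\sqrt{Rk}\})$.

For the other rules, we simulate plurality by replacing each voter with a group of voters whose size depends only on $c$.

For a scoring rule, replace a vote for $x$ by $c-1$ rankings that put $x$ first and rotate the others cyclically. This gives all other candidates the same score and gives $x$ more. So we can take $R=c-1$.

For Copeland with $c\le3$, use one rival and rank any third candidate last. Otherwise let $t=\lfloor(c-1)/3\rfloor$, and name $3t$ candidates $a_i,b_i,z_i$ for $i\in[t]$. By McGarvey's construction~\cite{McG}, every oriented graph on the candidates is realized by a group of voters with majority margin $2$ on its arcs and margin $0$ on all other pairs. Index $R=t^2$ rivals by pairs $(i,j)$. Replace a vote for $(i,j)$ by the group for the single arc $a_i\to b_j$. Replace a vote for $p$ by the group for the arc $p\to z_1$ together with all arcs $a_i\to z_j$, $z_i\to b_j$, and $b_i\to a_j$.

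In a district with no vote for $p$, the score of $p$ is $0$ and all scores sum to $0$, so $p$ is not the sole winner. In any other district $p$ scores $1$. There $a_i$ scores $0$ if $p$ has more plurality votes than every rival $(i,j)$, and at least $1$ otherwise. Everybody else scores at most $0$. So $p$ wins exactly the same districts as before.

Finally, consider the modal ranking rule~\cite{CPS}, which elects the top candidate of the unique most frequent ranking, if there is one. Represent $p$ by one ranking with $p$ first, and $R=(c-1)(c-1)!$ rivals by the rankings without $p$ first.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:n}]
Suppose an $O(m^an^b)$ algorithm exists, where $1\le b\le a$, $ab\le\delta k$, and $\delta$ is small. Take $D=1$, $r=\lceil a/b\rceil\le\kappa$, $g=\lfloor\sqrt{\kappa/r}\rfloor$, and $K=gr$. Then $K=\Omega(\sqrt{ka/b})=\Omega(a/\sqrt\delta)$. On the other hand, Theorem~\ref{thm:hard}(b) gives $\sigma(K)=O(a+br)=O(a)$. For small enough $\delta$ this contradicts the hypothesis.

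For weighted voters take $g=D=1$ and $r=K$, and create one weighted voter for each group in the construction. Then $k=O(K)$, and for fixed $K$ the instance is built in time $M^{O(1)}$.
\end{proof}

\section{Algorithm}

The algorithm of~\cite{EFPS} stores a full tally for every district on a separator. This is wasteful for a cell with few edges, whose tally is more cheaply described by its shape. By~\eqref{eq:deg}, most cells have few edges. We therefore charge each cell the cheaper of the two descriptions, and use separators of small total cost. To make this precise, we assemble the Voronoi diagram one triangle at a time and remember only what has not yet been matched.

The separator theorem we need is due to Djidjev~\cite{Dji}; see also~\cite{ADGM}.

\begin{lemma}[\cite{Dji}]\label{lem:sep}
Let $G$ be a planar graph whose vertices have nonnegative weights and nonnegative costs $w(v)$. There is a set $X$ of total cost $O\bigl(\sqrt{\sum_vw(v)^2}\bigr)$ such that every component of $G-X$ has at most $2/3$ of the total weight.
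\end{lemma}

For positive costs, apply this recursively with weights $w(v)^2$. Concatenate the path decompositions obtained for the components of $G-X$, and add $X$ to every bag. The costs form a geometric series. So $G$ has a path decomposition in which every bag has cost $O\bigl(\sqrt{\sum_vw(v)^2}\bigr)$.

Assume $m,n\ge2$. Consider the bisectors of pairs of boxes and the four side lines of $\Omega$. Let $P$ be the set of points of $\Omega$ where two of these lines cross. Then $|P|=O(m^4)$, and $P$ contains every vertex of every possible cell.

A \emph{wedge} is a nondegenerate counterclockwise triangle $W=(b,u,v)$, with \emph{apex} $b\in B$ and $u,v\in P$, of one of two kinds. It is \emph{outer} if $uv$ lies on the boundary of $\Omega$. It is \emph{inner} if the reflection $b'$ of $b$ in the line $uv$ belongs to $B$, and then $(b',v,u)$ is its \emph{mirror}. The \emph{wedges of} $S\subseteq B$ are obtained by joining each $b\in S$ to the edges of its cell.

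A wedge \emph{holds} a point $x$ if its interior contains $x+(\eta,\eta^2)$ for all sufficiently small $\eta>0$. It is \emph{leading} if it holds its own apex. Fix a point $o$ in the interior of $\Omega$.

Introduce a formal symbol $[b,u]$ for each $(b,u)\in B\times P$, and one symbol for each pair of mirror wedges. Let $\langle W\rangle$ be the latter symbol for one wedge of the pair and its negative for the other. For outer wedges let $\langle W\rangle=0$. The \emph{boundary} of $W=(b,u,v)$ is
\[
\partial W=[b,u]-[b,v]+\langle W\rangle.
\]
The boundaries of the wedges of $S$ sum to zero, and exactly one of these wedges holds $o$. The next lemma shows that these two conditions certify a Voronoi diagram.

\begin{lemma}\label{lem:tile}
Let $\mathcal W$ be a multiset of wedges whose boundaries sum to zero and exactly one of which holds $o$. Let $S$ be the set of their apexes. Then each interior point $x$ of $\Omega$ is held by exactly one wedge of $\mathcal W$, and the apex of that wedge is a nearest point of $S$ to $x$. In particular, each $b\in S$ is the apex of exactly one leading wedge of $\mathcal W$.
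\end{lemma}

\begin{proof}
Since the boundaries cancel, we can pair up all triangle sides that do not lie on the boundary of $\Omega$. Two paired sides are the same segment, and their triangles lie on opposite sides of it. Their apexes are equal or are mirror images in the segment, so they are equidistant from each of its points.

Along a generic path inside $\Omega$, we therefore enter one triangle whenever we leave one. Hence all points that lie on no side are covered equally often. Near $o$ they are covered once. So the triangles tile $\Omega$, and each interior point is held exactly once.

For $x$ in the interior of a triangle, let $\varphi(x)$ be its distance to the apex of that triangle. Let $x$ and $y$ be two such points, with no triangle vertex on the segment $xy$. Whenever this segment leaves a triangle, it enters the paired one. So $\varphi$ extends continuously along the segment and is $1$-Lipschitz on each piece. This gives $\varphi(x)\le\varphi(y)+|x-y|$.

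Now let $y$ tend to any $b'\in S$ through generic points of a triangle with apex $b'$. We obtain $\varphi(x)\le|x-b'|$. By continuity, the apex of a triangle is a nearest point of $S$ throughout the closed triangle. The last assertion follows by taking $x=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The tally of a wedge is the tally of the voters it holds. Let $\mathcal T$ be the set of tallies of all wedges. There are $m^{O(1)}$ wedges. Also, each wedge holds the intersection of $V$ with three open or closed half-planes, and there are $n^{O(1)}$ such sets. Hence $|\mathcal T|\le s^{O(1)}$. We compute $\mathcal T$ and number its elements.

A \emph{tile} is either a non-leading wedge, or a leading wedge together with a \emph{declared tally} in $\{0,\dots,n\}^D$. Its \emph{signature} has three parts:
\begin{enumerate}
\item the boundary of the wedge;
\item a \emph{balance} in $\Z^D$ for each box, which is zero except at the apex, where it is the tally of the wedge minus the declared tally, if there is one;
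\item three counters, each $0$ or $1$, recording whether the wedge is leading, whether it declares a tally that $p$ wins, and whether it holds $o$.
\end{enumerate}
Signatures are added componentwise. A sum is \emph{accepting} if its boundary and all its balances are zero, and its counters are $(k,\ell',1)$ with $\ell'\ge\ell$.

\smallskip\noindent\textbf{The search.}
We encode a sum of signatures by listing its counters, its nonzero boundary terms, and its nonzero balances with the names of their boxes. We only allow counters up to $k$ and boundary coefficients $\pm1$, so each counter, term, or name takes $O(\log m)$ bits. A balance may be written in either of two ways:
\begin{itemize}
\item explicitly, with entries in $[-n,n]$, using $O(D\log n)$ bits;
\item as plus or minus a sum of $j\ge1$ elements of $\mathcal T$, using $O(j\log s)$ bits.
\end{itemize}
A \emph{state} is any value that has an encoding of at most $C\Phi$ bits. Here $\Phi=\Phi(k,m,n,D)$ and $C$ is a sufficiently large absolute constant. Draw an arc from one state to another if their difference is the signature of a tile. The algorithm answers yes if an accepting state is reachable from zero.

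\smallskip\noindent\textbf{The correctness.}
A path to an accepting state gives a multiset of tiles whose wedges satisfy Lemma~\ref{lem:tile}. Each apex has exactly one leading tile, so there are $k$ apexes. The wedges with apex $b$ hold exactly the district of $b$. As the balance at $b$ is zero, the declared tally is the true one. Hence $p$ wins at least $\ell$ districts.

Conversely, let $S$ be a solution. Take its wedges as tiles, declaring the true tallies. Their signatures have an accepting sum. We must order the tiles so that every partial sum is a state.

Let $G$ be the plane graph formed by the vertices and sides of these wedges. By~\eqref{eq:deg} it has at most $11k$ vertices. Give cost $\log m$ to the vertices of cells, and cost $\log m+\omega_b$ to each $b\in S$, where
\[
\omega_b=\min\{d_b\log s,\ D\log n\}.
\]
Using~\eqref{eq:deg} twice, we get
\[
\sum_{b\in S}\omega_b^2\le(10k\log s)^2
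\qquad\text{and}\qquad
\sum_{b\in S}\omega_b^2\le\sum_{b\in S}d_b\log s\cdot D\log n\le10kD\log n\log s.
\]
So the squared costs sum to $O(\Phi^2)$. By the remark after Lemma~\ref{lem:sep}, $G$ has a path decomposition whose bags have cost $O(\Phi)$.

Every tile is a triangle of $G$, so some bag contains it. Order the tiles by the first bag containing them. Consider a nonempty prefix of this order, and let $X$ be the first bag containing its last tile. Any vertex shared by a tile in the prefix and a tile outside it lies in $X$.

A nonzero boundary term of the prefix has coefficient $\pm1$ and corresponds to an edge of $G$ shared by two such tiles. Both ends of this edge lie in $X$. By planarity there are at most $3|X|$ such terms, and they take $O(|X|\log m)=O(\Phi)$ bits.

A box $b$ has a nonzero balance only if some but not all of its tiles are in the prefix, and then $b\in X$. If its leading tile is not in the prefix, the balance is the total tally of its wedges in the prefix. Otherwise it is minus the total tally of its wedges outside the prefix. In both cases it can be written with $O(\omega_b)$ bits. So all balances together take $O(\Phi)$ bits, and the partial sum is a state.

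\smallskip\noindent\textbf{Running time analysis.}
We list the $2^{O(\Phi)}$ states by decoding all short strings. To test whether two states are joined by an arc, we try all wedges. For a leading wedge, the declared tally is determined by the difference of the two balances at its apex. So the test takes polynomial time, and the whole search takes time $2^{O(\Phi)}|I|^{O(1)}$.
\end{proof}

Lemma~\ref{lem:tile} also gives a reduction back to $K$-SUM.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Corollaries~\ref{cor:n} and~\ref{cor:c}, each of (ii) and (iii) implies (i). Now assume (i), so that $\sigma(K)=o(K)$. Fix $k$ and consider an instance with $k$ districts and at most $\max\{k,2\}$ candidates. We solve it in time $m^{O(\sigma(10k))}n^{O(1)}$, which gives both (ii) and (iii). If $n>m^k$, exhaustive search does this. So assume that $n\le m^k$ and that $m$ is large in terms of $k$.

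First guess the pattern of a solution. It consists of at most $10k$ slots for wedges, divided into $k$ cyclically ordered groups. It specifies one leading slot per group, the slot holding $o$, the outer slots, a pairing of the inner slots, and $\ell$ groups to be won. The number of patterns depends only on $k$. Each slot gets the list of all wedges with exactly the specified attributes.

We require $(b,v)=(b',u')$ for consecutive wedges $(b,u,v)$ and $(b',u',v')$ of a group, and we require paired wedges to be mirrors. After numbering the objects involved, each requirement is an equation between two integers, each determined by one slot. If all equations hold, Lemma~\ref{lem:tile} shows that the groups are the districts of $k$ distinct boxes. Conversely, every solution arises in this way from some pattern.

Beating one rival in a group of $t$ slots is an inequality $x_1+\dots+x_t\ge1$, where $x_i\in[-n,n]$ is the margin of $p$ in the $i$th wedge. We turn it into an equation by rounding, as in~\cite{NLZ}. Put $y_h=\sum_i\lfloor x_i/2^h\rfloor$. Then $y_h\le2y_{h+1}+t$, and $y_h\le0$ once $2^h>n$. If $y_0\ge1$, the largest $h$ with $y_h\ge1$ therefore has $y_h\in[t]$. Conversely, $y_h\ge1$ implies $y_0\ge1$. So we guess $h\le\log n$ and $y_h\in[t]$ for each inequality. In total there are $(\log m)^{O(k^2)}$ guesses.

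For each guess we have $O(k^2)$ equations, each a sum of contributions of individual slots. Pack them into one equation on integers of $O(k^3\log m)$ bits, and move its target into the first list. There are $m^{O(k)}$ ways to fill the slots, and each nonzero sum has $O(k^3\log m)$ prime divisors. So a random prime with $\Theta(k\log m)$ bits, for a large enough constant, divides none of the nonzero sums with probability at least $1-1/m$.

Reduce all numbers modulo this prime, and guess which of at most $10k$ multiples of it the residues sum to. After padding, this is an instance of $10k$-SUM with $M=m^{O(1)}$. We solve all these instances, with repetition to reduce the error.
\end{proof}

\section{Concluding Remarks}

The square-root running time for \gm{} is one point on a trade-off between districts, boxes, voters, and candidates. Theorems~\ref{thm:hard} and~\ref{thm:alg} give matching reductions and algorithms along this trade-off. The algorithm also handles the restrictions on district sizes suggested in~\cite{EFPS}: add a coordinate counting voters, and discard the tiles that declare a forbidden size.

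Two gaps remain. When $m$ or $n$ is $k^{1+o(1)}$, our bounds on the exponent may differ by a factor of $\log k$, and Theorem~\ref{thm:hard}(c) says nothing below $\gamma k$. For example, we do not know whether two-candidate instances with $m,n=O(k)$ can be solved in time $2^{O(\sqrt k)}$. We have also not determined the constants in the exponents. The questions of~\cite{EFPS} on approximation and on obstacles are not addressed here.

\begin{thebibliography}{99}
\small
\bibitem{ALW} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining edges. \emph{ESA}, 2014.
\bibitem{ADGM} L.~Aleksandrov, H.~Djidjev, H.~Guo, and A.~Maheshwari. Partitioning planar graphs with costs and weights. \emph{ACM J. Exp. Algorithmics} 11, 2007.
\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann, and B.~Aronov. Minkowski-type theorems and least-squares clustering. \emph{Algorithmica} 20:61--76, 1998.
\bibitem{BCL} S.~Banerjee, R.~Chitnis, and A.~Lahiri. How does fairness affect the complexity of gerrymandering? \emph{AAMAS}, 2869--2871, 2023.
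\bibitem{CPS} I.~Caragiannis, A.~D. Procaccia, and N.~Shah. Modal ranking: A uniquely robust voting rule. \emph{AAAI}, 2014.
\bibitem{Cla} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon 2610.00577v1, 2026. As cited in~\cite{Tra}.
\bibitem{DDNRV} J.~Dippel, M.~Dupr\'e la Tour, A.~Niu, S.~Roy, and A.~Vetta. Gerrymandering planar graphs. arXiv:2312.14721.
\bibitem{Dji} H.~N. Djidjev. Partitioning planar graphs with vertex costs: Algorithms and applications. \emph{Algorithmica} 28:51--75, 2000.
\bibitem{EFPS} E.~Eiben, F.~V. Fomin, F.~Panolan, and K.~Simonov. Manipulating districts to win elections: Fine-grained complexity. \emph{AAAI}, 1902--1909, 2020. arXiv:2002.07607.
\bibitem{FL} Z.~Fitzsimmons and O.~Lev. Selecting voting locations for fun and profit. \emph{IJCAI}, 2020.
\bibitem{FLS} A.~Fraser, B.~Lavallee, and B.~D. Sullivan. Parameterized complexity of gerrymandering. arXiv:2205.06857.
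\bibitem{GJPRS} S.~Gupta, P.~Jain, F.~Panolan, S.~Roy, and S.~Saurabh. Gerrymandering on graphs: Computational complexity and parameterized algorithms. arXiv:2102.09889.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63:512--530, 2001.
\bibitem{LLR} Y.~Lewenberg, O.~Lev, and J.~S. Rosenschein. Divide and conquer: Using geographic manipulation to win district-based elections. \emph{AAMAS}, 624--632, 2017.
\bibitem{Marx} D.~Marx. On the optimality of planar and geometric approximation schemes. \emph{FOCS}, 2007.
\bibitem{MP} D.~Marx and M.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ESA}, 2015. arXiv:1504.05476.
\bibitem{McG} D.~C. McGarvey. A theorem on the construction of voting paradoxes. \emph{Econometrica} 21:608--610, 1953.
\bibitem{NLZ} J.~Nederlof, E.~J. van Leeuwen, and R.~van der Zwaan. Reducing a target interval to a few exact queries. \emph{MFCS}, 2012.
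\bibitem{PW} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. \emph{SODA}, 2010.
\bibitem{Tra} O.~Trabelsi. Rounded potentials certify exact maximum flow. arXiv:2611.20475, 2026.
\end{thebibliography}
\end{document}
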